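# Partial Domination in Sparse Graphs: Polynomial Kernels and Tight Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial Dominating Set (PDS) asks whether $k$ vertices of an $n$-vertex graph can dominate at least $D$ vertices. Dominating all vertices is a problem with a linear kernel on planar graphs. Amini, Fomin, and Saurabh asked whether PDS has a polynomial kernel there. We show that it has a kernel with $O(k^{5/2})$ vertices. More generally, PDS has a polynomial kernel on $H$-minor-free graphs for every $H$, and a polynomial compression on every nowhere dense class, even with weights and any fixed radius. On $K_h$-minor-free graphs, $h\ge5$, we determine the exponent. Instances can be compressed to $O(k^{h-3}\log n)$ bits, but not to $k^{h-3-\varepsilon}n^{o(1)}$ bits unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Finally, Partial Vertex Cover on planar graphs has a kernel with $O(k^2\log k)$ vertices and, under the same assumption, no compression to $O(k^{2-\varepsilon})$ bits. This answers a question of Panolan and Yaghoubizade in the negative.

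## 1 Introduction

When a budget of $k$ facilities cannot serve every client, one tries to serve as many clients as possible. On graphs, this gives Partial Dominating Set (PDS), where we count dominated vertices, and Partial Vertex Cover (PVC), where we count covered edges.

Preprocessing for complete domination is well understood on sparse graphs. Dominating Set has a linear kernel on planar graphs [1] and on $H$-minor-free graphs [16]. Linear and almost linear bounds extend to classes of bounded expansion [9] and to nowhere dense classes [12], respectively. These results use the fact that every vertex of a yes-instance is close to the solution. A solution for PDS may ignore most of the graph, and its quality depends on numbers that are not bounded in $k$.

Amini, Fomin, and Saurabh [2] showed that PDS and PVC are fixed-parameter tractable on $H$-minor-free graphs. They asked whether the two problems have polynomial kernels on planar graphs. For PVC this was answered in 2022 [22, 27]. To our knowledge, the question for PDS has remained open.

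Our approach comes from a coverage problem in conservation biology. Jones and Schestag [21] treat all-paths phylogenetic diversity as weighted partial set cover and kernelize it in three steps. They isolate a small core of the network. They show by exchange arguments that each side attached to the core matters only through about $k$ numbers. They then shorten these numbers with the theorem of Frank and Tardos. Their parameter supplies the core. For PDS no core is given, so the main task is to construct one.

**Related work.** PDS can be solved in $2^{O(\sqrt k)}n^{O(1)}$ time on apex-minor-free graphs [15]. It is fixed-parameter tractable on nowhere dense classes [10], and on graphs given with a contraction sequence of bounded width [3]. It is W[1]-hard on 2-degenerate graphs [20]. Approximate kernels [26] and parameterized approximation schemes [24] exist for much wider classes, but do not preserve the exact optimum.

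The closest results concern PVC. Koana, Komusiewicz, Nichterlein, and Sommer [22] gave a kernel of size $k^{O(d)}$ on $d$-degenerate graphs and showed that the exponent must grow with $d$. Panolan and Yaghoubizade [27] independently gave a compression which, on planar graphs, has $O(k^3)$ vertices with $O(k)$-bit weights. They asked whether planar PVC has a linear kernel or compression. Both papers rely on degeneracy, which by [20] is not enough for PDS.

**Our contribution.** In Section 3 we prove lower bounds. They rule out a linear compression for planar PVC. They also show that the exponent for PDS must depend on the excluded minor, in contrast to Dominating Set. In Section 4 we prove an exchange lemma and derive a polynomial compression on nowhere dense classes. In Section 5 we construct the core and match the lower bounds. Table 1 collects the results.

| Graphs | Problem | Upper bound | Excluded size in bits (Thm. 3.1) |
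|---|---|---|---|
| planar | PDS | $O(k^2\log n)$ bits; kernel with $O(k^{5/2})$ vertices (Thms. 5.1, 5.2) | $k^{2-\varepsilon}n^{o(1)}$ |
| planar | PVC | kernel with $O(k^2\log k)$ vertices (Thm. 5.2) | $k^{2-\varepsilon}n^{o(1)}$ |
| $K_h$-minor-free, $h\ge5$ | PDS | $O(k^{h-3}\log n)$ bits; polynomial kernel (Thms. 5.1, 5.2) | $k^{h-3-\varepsilon}n^{o(1)}$ |
| nowhere dense | weighted PDS, fixed radius | $k^{O(1)}$ bits (Thm. 4.1) | |

*Table 1: Our bounds. The last column assumes $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$.*

Besides the scheme of [21], we borrow several techniques. Exchange arguments for a canonical optimum of a partial cover problem appear in [15]. Irrelevant vertices are found in scattered sets in [7] and in sunflowers in [27]. Our greedy procedure adapts one of Dvořák [11]. The final decomposition is a protrusion decomposition [5], obtained by recursive separation as in [17]. Behrend's construction [4] was brought to kernel lower bounds by Dell and van Melkebeek [8].

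## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$. A function on vertices or edges extends to sets by summation. Hidden constants and degrees of polynomials may depend on the graph class and the radius.

**Graphs.** The set $N^r[S]$ consists of the vertices at distance at most $r$ from $S$, and $N[S]=N^1[S]$. We call $N^r[v]$ the *$r$-ball* of $v$. The *apex number* of $H$ is the least number of vertices whose deletion makes $H$ planar. For $K_h$ with $h\ge5$ it is $h-4$. A class is *nowhere dense* if, for every $d$, some clique is not a minor with branch sets of radius at most $d$ of any of its graphs. We write $\operatorname{tw}$ for treewidth; see [6].

**Kernels and Compressions.** A *compression* maps each instance in polynomial time to an equivalent instance of a fixed decidable problem. It is *polynomial* if the output has $k^{O(1)}$ bits. A *kernel* outputs an instance of the same problem on the same graph class, with size and parameter bounded by a function of $k$.

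**Theorem 2.1** (Frank and Tardos [18]; see [13]). *Given nonnegative integers $w_1,\dots,w_m,D$, one can compute in polynomial time nonnegative integers $w'_1,\dots,w'_m,D'$ of $O(m^3)$ bits each such that, for all $I\subseteq[m]$, we have $\sum_{i\in I}w_i\ge D$ if and only if $\sum_{i\in I}w'_i\ge D'$.*

**Problem Definitions.** Fix a radius $r\ge1$.

> **Weighted $r$-PDS**
> **Input:** A graph $G=(V,E)$ on $n$ vertices, weights $\omega:V\to\mathbb N_0$, and integers $k$ and $D$.
> **Question:** Is there a set $S\subseteq V$ with $|S|\le k$ and $\omega(N^r[S])\ge D$?

PDS is the case $r=1$ with unit weights. PVC asks for at most $k$ vertices that are incident with at least $D$ edges. We assume $1\le k\le n$, and that $D$ is at most the total weight or the number of edges, respectively.

Number the vertices $v_1,\dots,v_n$, and put
$$\eta(v_i)=2^{-i},\qquad \Phi(S)=\omega(N^r[S])+\eta(S).$$
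Distinct sets have distinct values of $\Phi$. The *canonical set* $S^*$ is the set of size $k$ that maximizes $\Phi$. Since $\eta(V)<1$, the instance is a yes-instance exactly if $S^*$ is a solution. The set $S^*$ is used only in the analysis.

## 3 Lower Bounds

This section proves the following theorem.

**Theorem 3.1.** *Let $\varepsilon>0$ and $h\ge5$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$,*

1. *neither PDS nor PVC on planar graphs has a compression to $k^{2-\varepsilon}n^{o(1)}$ bits;*
2. *PDS on $K_h$-minor-free graphs has no compression to $k^{h-3-\varepsilon}n^{o(1)}$ bits.*

We use an auxiliary problem. A *scored graph* $\Gamma$ has a positive integer *reward* $\operatorname{rew}(v)$ on each vertex and a positive integer *penalty* $\operatorname{pen}(e)$ on each edge, all written in unary. The *score* of $S\subseteq V(\Gamma)$ is
$$\operatorname{sc}(S)=\operatorname{rew}(S)-\operatorname{pen}(E(\Gamma[S])).$$
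Let $\mu(\Gamma)$ be the maximum score over sets of all sizes. A set with this score is *best*. In our constructions $\mu(\Gamma)$ is known, and the hard question is whether some best set has size exactly $k$.

**Lemma 3.2.** *Given $\Gamma$, $\mu(\Gamma)$, and $k\le|V(\Gamma)|$, one can compute in polynomial time an instance $(G,k,D)$ of PDS that is a yes-instance exactly if $\Gamma$ has a best set of size $k$. If $\Gamma$ is planar, or $K_h$-minor-free with $h\ge5$, then so is $G$. The same holds for PVC if all penalties are $3$ and all rewards are $1$ modulo $3$.*

*Proof. Reduction.* Let $M=\operatorname{pen}(E(\Gamma))+k+3$.

For PDS, replace each edge $e$ by $\operatorname{pen}(e)$ paths of length two. Attach leaves to each $v\in V(\Gamma)$ until its degree is $M+\operatorname{rew}(v)$. Set $D=(M+1)k+\mu(\Gamma)$.

For PVC, keep the edges and attach leaves until $v$ has degree $M+(\operatorname{rew}(v)-1)/3$. Set $D=\lceil Mk+(\mu(\Gamma)-k)/3\rceil$.

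These operations preserve planarity and create no $K_h$-minor.

*Correctness.* Every vertex of $\Gamma$ receives at least $k+3$ leaves. Suppose a set of at most $k$ vertices contains a vertex outside $V(\Gamma)$. Removing it loses at most $3$, and then adding an unused vertex of $\Gamma$ gains at least $4$. Hence some optimum is a $k$-subset $S$ of $V(\Gamma)$. Such a set dominates $(M+1)k+\operatorname{sc}(S)$ vertices in the first construction. It covers $Mk+(\operatorname{sc}(S)-k)/3$ edges in the second. ∎

A *planar formula* is a CNF formula with at most three literals per clause and a planar incidence graph. The usual translation of gates into clauses, together with Lichtenstein's crossover gadget, gives the following.

**Theorem 3.3** ([25]). *Consider a Boolean circuit of fan-in two, drawn in the plane with $m$ inputs, gates, and crossings in total. In polynomial time one can compute a planar formula with $O(m)$ variables and clauses such that an assignment of the inputs extends to a satisfying assignment exactly if the circuit accepts it.*

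We use the standard *formula graph* of a planar formula $\varphi$. A variable with $d$ occurrences becomes a cycle of length $2(d+2)$ whose vertices are alternately called *true* and *false*. A clause becomes a clique with one vertex per literal. A *literal edge* joins a positive literal to a false vertex of its variable, and a negative literal to a true vertex. Following the embedding of $\varphi$, we obtain a plane graph in which each variable cycle has an empty interior.

Let $\kappa$ be the number of clauses plus half the total length of the cycles. The formula graph has an independent set of size $\kappa$ exactly if $\varphi$ is satisfiable.

Fix an NP-complete language $L\subseteq\{0,1\}^*$ in which appending zeros does not affect membership.

**Lemma 3.4.** *Let $c$ be a sufficiently large integer constant, $s\ge2$, and $t=s^{c^2}$. Given $t^2$ words of length $s$, one can compute in polynomial time a planar scored graph $\Gamma$, the value $\mu(\Gamma)$, and an integer $k\le|V(\Gamma)|$ with $k=O(t^{1+4/c})$, such that $\Gamma$ has a best set of size $k$ exactly if one of the words is in $L$. All penalties are $3$ and all rewards are $1$ modulo $3$.*

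*Proof.* Call the words $w_{i,j}$, with $i,j\in[t]$. We build $t$ verifiers. The size $k$ will force exactly one verifier $i$ to be active, and will force it to read all its bits from a single word $w_{i,j}$.

*Indices.* We first construct positive integers $b_1,\dots,b_t$ such that
$$b_{j_1}+\dots+b_{j_s}=s\,b_j\quad\Longrightarrow\quad j_1=\dots=j_s=j.\tag{1}$$
Following Behrend [4], identify $[t]$ with the vectors $v\in\{0,\dots,s^c-1\}^c$. Let $M=s^{c+1}$ and
$$b_v=1+\sum_{i=1}^c v_iM^{i-1}+\|v\|^2M^c.$$
Adding $s$ of the numbers $b_v-1$ in base $M$ causes no carry in the lowest $c$ digits. So the equation in (1), for vectors $v^1,\dots,v^s$ and $v$, gives $\sum_q v^q=sv$ and $\sum_q\|v^q\|^2=s\|v\|^2$. Then $\sum_q\|v^q-v\|^2=0$, which proves (1).

Let $B=\max_j b_j$, so $B=O(ts^{3c})=O(t^{1+3/c})$. Let $N=6sB$.

*Verifiers.* By the Cook–Levin construction and Theorem 3.3, we can compute a planar formula $\varphi$ of size $s^{O(1)}$ with *special* variables $z$ and $x_{q,0},x_{q,1}$, for $q\in[s]$, that has the following property. An assignment of the special variables extends to a satisfying assignment exactly in two cases.

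- *Inactive:* all special variables are false.
- *Active:* $z$ is true, exactly one of $x_{q,0},x_{q,1}$ is true for each $q$, and the word spelled by these choices is in $L$.

Take $t$ disjoint copies of the formula graph of $\varphi$, with reward $1$ on each vertex. In copy $i$, give each special variable a *list* contained in $[N]$:
$$\Lambda(x_{q,e})=\{b_j: \text{bit } q \text{ of } w_{i,j} \text{ is } e\},\qquad \Lambda(z)=\{s(B+1-b_j):j\in[t]\}.$$

*List gadgets.* For each special variable in each copy, with list $\Lambda$, do the following. Choose two false vertices $f,f'$ of its cycle and raise the reward of each by $2N$. Choose true vertices $u_0$ and $u_{N+1}$, one on each arc between $f$ and $f'$.

For $p\in[N]$, add a star with center $u_p$ of reward $4$ and leaves $\ell_p^1,\dots,\ell_p^4$ of reward $1$. We call it *unit $p$*. Join $f$ to $u_p,\ell_p^1,\ell_p^2$, and join $f'$ to $u_p,\ell_p^3,\ell_p^4$. Finally, add the *links*
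$$u_0u_1,\qquad \ell_p^1u_{p-1}\ \ (2\le p\le N),\qquad \ell_p^3u_{p+1}\ \ (p\in[N]\setminus\Lambda).$$
Give every edge penalty $3$. This completes $\Gamma$. All rewards are $1$ modulo $3$ because $3$ divides $N$.

The gadget can be drawn inside the variable cycle without crossings. Put $f$ at the top, $f'$ at the bottom, and $u_0,\dots,u_{N+1}$ on a horizontal line. Put $\ell_p^1$ in the triangle spanned by $f,u_{p-1},u_p$, and $\ell_p^3$ in the triangle spanned by $f',u_p,u_{p+1}$. Draw the degree-two vertices $\ell_p^2$ and $\ell_p^4$ alongside $fu_p$ and $f'u_p$.

*Best sets.* We split $\operatorname{sc}(S)$ into four kinds of terms.

1. A variable cycle contributes its original rewards and its penalties. This is at most half its length, with equality exactly if $S$ contains precisely its true vertices or precisely its false vertices.
2. A clause clique contributes at most $1$, with equality exactly if $S$ contains one of its vertices.
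3. A literal edge or link contributes $-3$ if both ends are in $S$, and $0$ otherwise.
4. A unit contributes its rewards, the penalties of its own edges and of its edges to $f,f'$, and its share $2|S\cap\{f,f'\}|$ of the raised rewards.

A term of the fourth kind is at most $4$, as three cases show.

- If $f,f'\notin S$, the maximum is $4$. It is attained exactly by the center alone and by the four leaves alone.
- If exactly one of $f,f'$ is in $S$, the center and two leaves have net reward $1$, and the other leaves have net reward $-2$. The term is at most $2+2$.
- If $f,f'\in S$, all five vertices have net reward $-2$. The maximum is $4$, attained exactly if $S$ avoids the unit.

An inactive satisfying assignment in every copy yields a set that maximizes all terms at once. Hence
$$\mu(\Gamma)=t\bigl(\kappa+4N(2s+1)\bigr),$$
and a set is best exactly if it maximizes every term. In particular, a best set encodes a satisfying assignment in each copy and contains $t\kappa$ vertices of the formula graphs. It avoids the units of false variables.

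Consider a true special variable. Then $u_0,u_{N+1}\in S$, and each unit contributes its center or its four leaves. Call the unit *open* in the second case. The three types of links say that unit $1$ is open, that the open units form a prefix $[p]$, and that $p\in\Lambda$. Conversely, every $p\in\Lambda$ is possible. The units then contribute $N+3p$ vertices.

*Correctness.* Set
$$k=t\kappa+(s+1)N+3s(B+1).$$
A best set with no active copy has size $t\kappa<k$. With two or more active copies, its size is at least $t\kappa+2(s+1)N>k$.

Suppose that only copy $i$ is active. Its true variables choose list entries $b_{j_1},\dots,b_{j_s}$ and $s(B+1-b_j)$. The set has size $k$ exactly if $\sum_q b_{j_q}=sb_j$. By (1), all $j_q$ then equal $j$. So the word spelled in copy $i$ is $w_{i,j}$, and it lies in $L$. Conversely, if $w_{i,j}\in L$, these choices give a best set of size $k$.

*Size.* For large $c$ we have $\kappa\le s^c=t^{1/c}$. Thus $k=O(t\kappa+s^2B)=O(t^{1+4/c})$. Also $|V(\Gamma)|\ge t\kappa+5N(2s+1)\ge k$. ∎

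Each additional apex vertex lets us select among $t$ times as many words.

**Lemma 3.5.** *Let $t\ge2$ and $k\ge1$. Let $\Gamma_1,\dots,\Gamma_t$ be $K_h$-minor-free scored graphs with at least $k$ vertices each, given with their values $\mu(\Gamma_i)$. In polynomial time one can compute a $K_{h+1}$-minor-free scored graph $\Gamma$ with at least $t+2k$ vertices, and $\mu(\Gamma)$, such that $\Gamma$ has a best set of size $t+2k$ exactly if some $\Gamma_i$ has a best set of size $k$.*

*Proof. Reduction.* Obtain $\Gamma_i^+$ from $\Gamma_i$ by adding $k+1$ isolated vertices of reward $1$. Add a vertex $a_i$ of reward $\mu(\Gamma_i)+k+1=\mu(\Gamma_i^+)$. Join it to all of $\Gamma_i^+$ by edges whose penalty exceeds every reward in $\Gamma_i^+$. Let $\Gamma$ be the disjoint union of these graphs. Each component is a $K_h$-minor-free graph plus one vertex, so $\Gamma$ is $K_{h+1}$-minor-free.

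*Correctness.* The best sets of component $i$ are $\{a_i\}$ and the best sets of $\Gamma_i^+$. Hence $\mu(\Gamma)=\sum_i\mu(\Gamma_i^+)$. A best set of $\Gamma_i^+$ consists of the $k+1$ new vertices and a best set $S_i$ of $\Gamma_i$, which is nonempty.

If every component uses $a_i$, the total size is $t$. If at least two do not, it exceeds $t+2k$. If only component $i$ does not, it is $t+k+|S_i|$. ∎

**Theorem 3.6** (Dell and van Melkebeek [8]). *Let $m(s)$ be a polynomial. Suppose a polynomial-time algorithm maps any $m(s)$ words of length at most $s$ to an instance of a fixed problem with $O(m(s)\log m(s))$ bits, which is a yes-instance exactly if one of the words is in $L$. Then $L\in\mathrm{coNP/poly}$.*

*Proof of Theorem 3.1.* Let $d=2$ for the first claim and $d=h-3$ for the second. Choose $c$ large enough for Lemma 3.4 and such that $(1+4/c)(d-\varepsilon)<d$. Let $t=s^{c^2}$, and take $t^d$ words, padded with zeros to length $s$.

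Apply Lemma 3.4 to groups of $t^2$ words. The resulting graphs are planar, hence $K_5$-minor-free, and have the same $k$. Merge them in $d-2$ rounds by Lemma 3.5, and then apply Lemma 3.2. The resulting instance lies in the required class, has $k=O(t^{1+4/c})$ and $n=t^{O(1)}$, and is a yes-instance exactly if one of the words is in $L$.

The supposed compression turns it into $O(t^d)$ bits. Theorem 3.6 gives $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. ∎

## 4 A Compression for Nowhere Dense Classes

We now turn to upper bounds, starting with the most general one.

**Theorem 4.1.** *For every nowhere dense class and every $r$, Weighted $r$-PDS has a polynomial compression into a problem in NP.*

If a subgraph-closed class is not nowhere dense, then distance-$r$ domination is W[2]-hard on it for some $r$ [9]. A polynomial compression implies fixed-parameter tractability, so we obtain a characterization.

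**Corollary 4.2.** *Assume $\mathrm{FPT}\ne\mathrm{W}[2]$. On a subgraph-closed class, Weighted $r$-PDS has a polynomial compression for every $r$ if and only if the class is nowhere dense.*

In [21], taxa attached to the root compete only through their weights, so all but the $k$ heaviest can be discarded. The next lemma extends this exchange from one root to a bounded set $A$ of vertices.

**Lemma 4.3.** *Let $A\subseteq V$ have constant size, let $B\subseteq V\setminus A$, and let $q\ge1$. Call $u\in B$* touched *if its $2r$-ball in $G-A$ meets $S^*$. Suppose that at most $q$ vertices are touched and that $|B|>(r+2)^{2|A|}q$. Then, given $A$, $B$, and $q$, one can find a vertex of $B\setminus S^*$ in polynomial time.*

*Proof. Algorithm.* A *profile* is a map $\pi:A\to\{0,\dots,r+1\}$. The profile of a set $S$ is $\pi_S(x)=\min\{\operatorname{dist}_G(S,x),r+1\}$. Put
$$U(\pi)=\{y\in V:\pi(x)+\operatorname{dist}_G(x,y)\le r\text{ for some }x\in A\}.$$
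A path either meets $A$ or avoids it, so
$$N^r[S]=U(\pi_S)\cup N^r_{G-A}[S\setminus A].\tag{2}$$
For profiles $\pi,\sigma$ and a vertex $u\in B$ with profile $\pi$, define
$$\operatorname{val}_\sigma(u)=\omega\bigl(N^r[u]\setminus(U(\pi)\cup U(\sigma))\bigr)+\eta(u).$$
For each pair $(\pi,\sigma)$, mark the $q$ vertices of $B$ with profile $\pi$ and largest $\operatorname{val}_\sigma$, or all of them if there are fewer. Return an unmarked vertex $v\in B$. One exists by the bound on $|B|$.

*Correctness.* Suppose $v\in S^*$. Let $\pi$ be its profile, let $S=S^*\setminus\{v\}$, and let $\sigma=\pi_S$. By (2), every $u\in B\setminus S$ with profile $\pi$ satisfies
$$\Phi(S\cup\{u\})-\Phi(S)\le\omega\bigl(U(\pi)\setminus N^r[S]\bigr)+\operatorname{val}_\sigma(u).$$
Equality holds if $u$ is not touched, because then $N^r_{G-A}[u]$ and $N^r_{G-A}[S\setminus A]$ are disjoint.

Since $v$ is unmarked, $q$ vertices were marked for $(\pi,\sigma)$. Since $v$ is touched, one of them, say $u$, is not. Then $u\notin S^*$ and $\Phi(S\cup\{u\})\ge\Phi(S^*)$. This contradicts the uniqueness of $S^*$. ∎

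We need two properties of nowhere dense classes.

**Theorem 4.4** ([23, 28] and [12]). *Fix a nowhere dense class and an integer $d$. There are a constant $s$ and a polynomial $p$ such that the following holds for every graph $G$ in the class and every nonempty $C\subseteq V(G)$.*

1. *If $|C|\ge p(m)$, one can find in polynomial time a set $A$ of at most $s$ vertices, and $m$ vertices of $C\setminus A$ at pairwise distance more than $d$ in $G-A$.*
2. *There are $O(|C|^2)$ distinct sets $N^d[y]\cap C$ with $y\in V(G)$.*

*Proof of Theorem 4.1. Algorithm.* We maintain a set $C\supseteq S^*$, starting with $C=V$. Take $s$ and $p$ from Theorem 4.4 for $d=4r$, and let $m=(r+2)^{2s}k+1$.

While $|C|\ge p(m)$, find $A$ and a set $B$ of $m$ vertices as in Theorem 4.4(1). The $2r$-balls of $B$ in $G-A$ are disjoint, so at most $k$ vertices are touched. Delete from $C$ the vertex that Lemma 4.3 returns for $q=k$.

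At the end, $|C|=k^{O(1)}$. Group the vertices $y$ by $N^r[y]\cap C$. Each group becomes one item, whose weight is the total weight of the group. Each $v\in C$ becomes the set of items contained in $N^r[v]$. We ask whether at most $k$ of these sets cover weight at least $D$. This is Item-Weighted Partial Set Cover in the terminology of [21], and it is in NP.

*Correctness and Size.* A set $S\subseteq C$ covers weight exactly $\omega(N^r[S])$, and $S^*\subseteq C$. So the instances are equivalent. There are $k^{O(1)}$ items by Theorem 4.4(2) with $d=r$. Theorem 2.1 reduces their weights and $D$ to $k^{O(1)}$ bits. ∎

## 5 A Kernelization for Minor-Free Graphs

The exponent in Theorem 4.1 is large. In this section, $r=1$, and we reach the exponents of Theorem 3.1.

**Theorem 5.1.** *Let $H$ have apex number $a\ge1$. Weighted $1$-PDS on $H$-minor-free graphs has a compression to $O(k^{a+1}\log(\omega(V)+2))$ bits. In particular, PDS has a compression to $O(k^2\log n)$ bits on planar graphs, and to $O(k^{h-3}\log n)$ bits on $K_h$-minor-free graphs for $h\ge5$.*

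From it we derive kernels whose size depends on $k$ alone.

**Theorem 5.2.**

1. *For every $H$, both PDS and Weighted $1$-PDS have polynomial kernels on $H$-minor-free graphs.*
2. *PDS has a kernel with $O(k^{5/2})$ vertices on planar graphs, and on $H$-minor-free graphs whenever $H$ has apex number $1$.*
3. *PVC has a kernel with $O(k^2\log k)$ vertices on planar graphs.*

Fix $H$ with apex number $a\ge1$ and an $H$-minor-free instance. We first compute a core of $O(k^a)$ vertices. A reduction rule then ensures that the graph splits into $O(k^a)$ pieces of constant treewidth with constant-size boundaries. These pieces play the role of the sides in [21], and each is replaced by $O(k)$ numbers.

### 5.1 The core

For $v\in S^*$, the set of *private neighbors* of $v$ is
$$\operatorname{priv}(v)=N[v]\setminus N[S^*\setminus\{v\}].$$

**Lemma 5.3.** *One can compute in polynomial time a set $X$ of $O(k^a)$ vertices such that every $v\in S^*\setminus X$ satisfies $|N[\operatorname{priv}(v)]\cap X|\ge a$.*

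Given a linear order of $V$, let $W(v)$ be the set of vertices $x$ for which there is a $v$–$x$ path of length at most $2$ on which $x$ is smallest. In particular, $v\in W(v)$. For $H$-minor-free graphs, one can compute in polynomial time an order in which all sets $W(v)$ have size at most a constant $c$ [11]. Taking the smallest of $u,y,z$ shows that
$$y\in N[u]\cap N[z]\quad\Longrightarrow\quad W(u)\cap W(z)\cap\{u,y,z\}\ne\emptyset.\tag{3}$$

**Lemma 5.4.** *For every $Z\subseteq V$, one can compute in polynomial time a set $X(Z)\subseteq V\setminus Z$ of size at most $c(c+1)k$ with the following property. If $S^*\cap Z=\emptyset$, then every $v\in S^*\setminus X(Z)$ has a private neighbor in $N[X(Z)]$.*

*Proof. Algorithm.* Start with $X_0=\emptyset$. For $i=1,\dots,(c+1)k$, choose $u_i\notin Z\cup X_{i-1}$ that maximizes
$$\omega(N[u_i]\setminus N[X_{i-1}])+\eta(u_i).$$
Put $R_i=N[u_i]\setminus N[X_{i-1}]$ and $X_i=X_{i-1}\cup(W(u_i)\setminus Z)$. Stop early if no vertex can be chosen. Let $X(Z)$ be the last set $X_i$.

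*Correctness.* Since $u_i\in X_i$, the vertices $u_i$ are distinct and the sets $R_i$ are pairwise disjoint.

We claim that, for $z\notin Z$, the set $N[z]$ meets at most $c$ of the sets $R_i$. For each $R_i$ that it meets, pick $y_i\in N[z]\cap R_i$. By (3), pick
$$x_i\in W(z)\cap W(u_i)\cap\{z,y_i,u_i\}.$$
It suffices to show that the $x_i$ are distinct. Suppose $x_i=x_j=x$ with $i<j$.

- If $x\in Z$, then $x$ is none of $z,u_i,u_j$. So $y_i=x=y_j$, although $R_i$ and $R_j$ are disjoint.
- If $x\notin Z$, then $x\in X_i$. Since $x\in\{z,y_j,u_j\}$, we get $y_j\in N[x]\subseteq N[X_{j-1}]$, although $y_j\in R_j$.

This proves the claim.

Now let $S^*\cap Z=\emptyset$, and suppose that $v\in S^*\setminus X(Z)$ has no private neighbor in $N[X(Z)]$. The vertex $v$ was eligible in every round, so all $(c+1)k$ rounds took place. Let $S=S^*\setminus\{v\}$. For each $z\in S$, at most $c+1$ indices $i$ satisfy $z=u_i$ or $N[z]\cap R_i\ne\emptyset$. Hence some $i$ has $u_i\notin S$ and $R_i\cap N[S]=\emptyset$. For this $i$,
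$$\begin{aligned}
\Phi(S\cup\{u_i\})-\Phi(S)&\ge\omega(R_i)+\eta(u_i)\\
&\ge\omega(N[v]\setminus N[X_{i-1}])+\eta(v)\\
&\ge\omega(\operatorname{priv}(v))+\eta(v)=\Phi(S^*)-\Phi(S).
\end{aligned}$$
As $u_i\ne v$, this contradicts the uniqueness of $S^*$. ∎

A vertex other than $v$ that dominates a private neighbor of $v$ cannot be in $S^*$. We may therefore exclude it and repeat.

*Proof of Lemma 5.3. Algorithm.* Let $\mathcal Z_0=\{\emptyset\}$ and
$$\mathcal Z_{i+1}=\{Z\cup\{x\}:Z\in\mathcal Z_i,\ x\in X(Z)\}.$$
Let $X$ be the union of the sets $X(Z)$ over $Z\in\mathcal Z_0\cup\dots\cup\mathcal Z_{a-1}$. Since $|\mathcal Z_i|=O(k^i)$, we have $|X|=O(k^a)$.

*Correctness.* Let $v\in S^*\setminus X$. For $i=0,\dots,a$, we find a set $Z_i\in\mathcal Z_i$ of $i$ vertices that is contained in $(N[\operatorname{priv}(v)]\cap X)\setminus S^*$. Start with $Z_0=\emptyset$.

Given $Z_i$ with $i<a$, Lemma 5.4 yields a vertex $x\in X(Z_i)$ that dominates a private neighbor of $v$. We have $x\notin Z_i$. Also $x\ne v$, because $v\notin X$. Hence $x\notin S^*$, and we set $Z_{i+1}=Z_i\cup\{x\}$. The set $Z_a$ proves the lemma. ∎

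### 5.2 Reducing the graph around the core

We maintain a set $C$ of *candidates* with $X\cup S^*\subseteq C$, starting with $C=V$. Let $G_C$ be the graph on $V$ that keeps exactly the edges of $G$ with an end in $C$. Passing from $G$ to $G_C$ preserves $\Phi(S^*)$ and increases no value of $\Phi$. So the two instances are equivalent and have the same canonical set.

Let $\beta=9^aa+1$.

**Reduction Rule 1.** Let $A\subseteq V$ with $|A|\le a-1$, and let $B\subseteq C\setminus A$ with $|B|=\beta$. Suppose the $4$-balls of the vertices of $B$ in $G_C-A$ are pairwise disjoint and avoid $X$. Run the algorithm of Lemma 4.3 on $G_C$, $A$, $B$, and $q=a$, and delete the returned vertex from $C$.

In Section 4, the set $B$ needed size $\Theta(k)$. The core allows us to use a set of constant size.

**Lemma 5.5.** *Reduction Rule 1 preserves $X\cup S^*\subseteq C$. Applying it exhaustively takes polynomial time.*

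*Proof. Correctness.* The set $B$ avoids $X$. By Lemma 4.3, it suffices to show that at most $|A|$ vertices of $B$ are touched.

Let $v\in S^*$ lie in the $2$-ball of $u\in B$ in $G_C-A$. Then $v\notin X$. Since $|A|<a$, Lemma 5.3 gives $x\in X\setminus A$ and $y\in\operatorname{priv}(v)\cap N[x]$. Both $v$ and $x$ are candidates, so $G_C$ has all their edges. If $y\notin A$, then $x$ lies in the $4$-ball of $u$ in $G_C-A$, which the rule excludes. Thus $v$ has a private neighbor in $A$.

Different touched vertices yield different vertices $v$, because their balls are disjoint. Different vertices of $S^*$ have disjoint sets of private neighbors. So at most $|A|$ vertices are touched.

*Running Time.* The sets $A$ and $B$ have constant size, so we can try all of them. The rule is applied at most $n$ times. ∎

We show next that large treewidth provides scattered vertices as the rule requires.

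A *$w$-wall* is a subdivided hexagonal grid formed by $w$ horizontal paths, the *rows*, and $w$ vertical paths, the *columns*. The first and last rows and columns form its *perimeter* and meet in four *corners*. The *compass* of a wall in a graph is the subgraph induced by the perimeter together with the component that contains the rest of the wall once the perimeter is deleted. The wall is *flat* if its compass has no two disjoint paths joining the two pairs of opposite corners.

**Theorem 5.6** (Giannopoulou and Thilikos [19]). *There is a constant $c_H$ such that every $H$-minor-free graph $J$ with $\operatorname{tw}(J)>c_Hw$ has a set $A$ of at most $a-1$ vertices for which $J-A$ contains a flat $w$-wall.*

**Lemma 5.7.** *Let $m\ge1$. Every $H$-minor-free graph $J$ with $\operatorname{tw}(J)>36c_H\sqrt m$ has a set $A$ of at most $a-1$ vertices such that $J-A$ has $m$ non-isolated vertices at pairwise distance more than $10$.*

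*Proof.* Apply Theorem 5.6 with $w=12(\lceil\sqrt m\rceil+1)\le36\sqrt m$. Give a vertex of the wall the row coordinate $i$ if it lies on row $i$, and $i+\frac12$ if it lies strictly between rows $i$ and $i+1$. Define column coordinates likewise. A *step* is a path in $J-A$ that meets the wall exactly in its ends.

We claim that a step with an end off the perimeter changes each coordinate by at most $1$. Such a step lies in the compass. If it changes the row coordinate by more than $1$, then one end $u$ is strictly above some row $i$ and the other end $v$ is strictly below it. One end is off the perimeter. So, after mirroring left and right if necessary, $u$ is not on the last column and $v$ is not on the first.

Follow the last column from the top right corner to row $i$, then row $i$ to the first column, and then that column to the bottom left corner. This path avoids two connected parts of the wall:

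- the part strictly above row $i$ without the last column, which contains $u$ and the top left corner;
- the part strictly below row $i$ without the first column, which contains $v$ and the bottom right corner.

The step joins these parts, contradicting flatness. Exchanging rows and columns completes the proof of the claim.

Pick a vertex on row $12i$ and column $12j$ for all $i,j\in[\lceil\sqrt m\rceil]$. A path of length at most $10$ between two of these vertices would consist of at most $10$ steps. By induction, the ends of these steps have coordinates in $[2,w-2]$ and so are off the perimeter. Each coordinate therefore changes by at most $10$ in total. But the two vertices differ by at least $12$ in some coordinate. ∎

Let $G'$ be the graph $G_C$ once the rule no longer applies. From now on, neighborhoods refer to $G'$.

**Definition 5.8.** A *piece* is a pair $(P,T)$ with $X\cap P\subseteq T\subseteq P\subseteq V$ and $N[P\setminus T]\subseteq P$. The vertices of $T$ are its *terminals*, and $P\setminus T$ is its *interior*.

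**Lemma 5.9.** *Every piece satisfies $\operatorname{tw}(G'[P])\le36c_H\sqrt{|T|+\beta}$.*

*Proof.* Otherwise, apply Lemma 5.7 to $G'[P]$ with $m=|T|+\beta$. Every edge of $G'$ has an end in $C$. So each of the $m$ vertices is a candidate or has a candidate neighbor in $G'[P]-A$. This gives $m$ candidates whose $4$-balls in $G'[P]-A$ are pairwise disjoint.

At least $\beta$ of these balls avoid $T$. Such a ball lies in the interior, so it avoids $X$ and is also a $4$-ball of $G'-A$. Hence Reduction Rule 1 applies, a contradiction. ∎

**Lemma 5.10.** *One can compute in polynomial time $O(k^a)$ pieces $(P_i,T_i)$ with $|T_i|=O(1)$ and $\operatorname{tw}(G'[P_i])=O(1)$ such that their interiors and the set $Q=\bigcup_iT_i$ partition $V$.*

*Proof. Algorithm.* Consider a piece $(P,T)$ with $m=|T|\ge1$. On $H$-minor-free graphs, a tree decomposition whose width is within a constant factor of the optimum can be computed in polynomial time [14]. By Lemma 5.9, we obtain one of width $O(\sqrt m)$ for $G'[P]$.

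The standard balanced separation at a bag [6, Chapter 7] gives sets $P',P''$ with union $P$ and the following properties, for a constant $\gamma\ge1$:

- no edge joins $P'\setminus P''$ to $P''\setminus P'$;
- each of these two sets contains at most $2m/3$ terminals;
- $|P'\cap P''|\le\gamma\sqrt m$.

To *split* the piece, replace it by $(P',T')$ and $(P'',T'')$, where $T'=(T\cap P')\cup(P'\cap P'')$ and $T''$ is defined symmetrically. Both pairs are pieces. Splitting preserves the property that the interiors and the union of all terminal sets partition $V$.

Let $\lambda=14\gamma$ and $\tau=3(\lambda+1)^2$. Start with $(V,X)$, and split as long as some piece has more than $\tau$ terminals. The final pieces have constant treewidth by Lemma 5.9.

*Size.* For $m>\tau$, the numbers $m'=|T'|$ and $m''=|T''|$ satisfy
$$m/3\le m',m''\le 2m/3+\gamma\sqrt m<m,\qquad m'+m''\le m+2\gamma\sqrt m.$$
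We show by induction that a piece with $m\ge\tau/3$ terminals yields at most $m-\lambda\sqrt m$ final pieces. For $m\le\tau$, this bound is at least $1$ because $\sqrt m\ge\lambda+1$. For $m>\tau$, the number of final pieces is at most
$$m+2\gamma\sqrt m-2\lambda\sqrt{m/3}\le m-\lambda\sqrt m.$$
Hence there are at most $\max\{1,|X|\}$ final pieces, and fewer splits. ∎

### 5.3 From pieces to kernels

*Proof of Theorem 5.1. Reduction.* Compute $X$, $G'$, and the pieces of Lemma 5.10. Let $I_i=P_i\setminus T_i$. For $\sigma,\delta\subseteq T_i$ and $0\le j\le k$, define
$$\operatorname{Tab}_i[\sigma,\delta,j]=\max\{\omega(N[\sigma\cup Y]\cap I_i): Y\subseteq I_i,\ |Y|=j,\ N[Y]\cap T_i=\delta\},$$
where $\max\emptyset=-\infty$. Since $G'[P_i]$ has constant treewidth, the usual dynamic program for domination computes these values in polynomial time. It keeps $T_i$ in every bag and also counts the chosen vertices.

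Output $G'[Q]$, the weights on $Q$, the sets $T_i$, the tables, $k$, and $D$. The question is whether there are $S_Q\subseteq Q$, sets $\delta_i\subseteq T_i$, and integers $j_i\ge0$ such that $|S_Q|+\sum_i j_i\le k$ and
$$\omega\Bigl((N[S_Q]\cap Q)\cup\bigcup_i\delta_i\Bigr)+\sum_i\operatorname{Tab}_i[S_Q\cap T_i,\delta_i,j_i]\ge D.\tag{4}$$
We call this the *table problem*. It is in NP.

*Correctness.* For $S\subseteq V$, let $S_Q=S\cap Q$ and $Y_i=S\cap I_i$. Since $N[I_i]\subseteq P_i$, we have
$$N[S]\cap I_i=N[(S_Q\cap T_i)\cup Y_i]\cap I_i,\qquad N[S]\cap Q=(N[S_Q]\cap Q)\cup\bigcup_i(N[Y_i]\cap T_i).$$
So a solution $S$ in $G'$ satisfies (4) with $\delta_i=N[Y_i]\cap T_i$ and $j_i=|Y_i|$. Conversely, if (4) holds, then $S_Q$ together with sets $Y_i$ attaining the selected entries is a solution in $G'$. By Lemma 5.5, the instances on $G'$ and $G$ are equivalent.

*Size.* The graph $G'[Q]$ is $H$-minor-free, so it has $O(k^a)$ vertices and edges. Together with the sets $T_i$, it takes $O(k^a\log(k+1))$ bits. There are $O(k^{a+1})$ weights and table entries, and each finite one is at most $\omega(V)$. ∎

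*Proof of Theorem 5.2. Claim 1.* If $H$ is planar, the treewidth is bounded and we solve the instance in polynomial time. Otherwise, apply Theorem 5.1.

When finite, the left side of (4) is a sum over a subset of the $O(k^{a+1})$ weights and finite entries. So Theorem 2.1 reduces the table instance to $k^{O(1)}$ bits. The table problem is in NP, and Dominating Set is NP-hard on planar graphs. We can therefore compute an equivalent planar instance of Dominating Set of size $k^{O(1)}$. It is $H$-minor-free, and it is an instance of PDS in which $D$ is the number of vertices.

*An explicit reduction for $a=1$.* Suppose $\omega(V)\le n$. We turn the table instance into planar instances of Vertex Cover and Dominating Set with $O(k^2\log n)$ vertices.

We first draw a circuit that checks a solution of the table problem. Its inputs are a bit for "$v\in S_Q$" for each $v\in Q$, a bit for "$v\in\delta_i$" for each $i$ and $v\in T_i$, and a selection bit for each finite table entry.

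The upper part of the drawing contains the first two kinds of inputs. It computes, for each $v\in Q$, whether $v$ belongs to the set weighed in the first term of (4). This takes $O(k)$ gates and wires.

The lower part is a horizontal chain of $O(k^2)$ stages. Two counters of $O(\log n)$ bits, for size and weight, run through the chain and are compared with $k$ and $D$ at its end. A stage adds fixed constants to the counters if its control bit is set. There is one stage for each bit "$v\in S_Q$", one for each bit computed in the upper part, and one for each selection bit. A selection bit is drawn inside its stage.

The stages of table $i$ are consecutive and pass on $O(1)$ further wires. These carry $S_Q\cap T_i$ and $\delta_i$, and check that exactly one entry is selected and that its indices match. One more wire collects all checks.

With ripple-carry addition, each stage has $O(\log n)$ gates and crossings. Only $O(k)$ wires run inside the upper part or from there to the top of the chain, and they can be drawn with $O(k^2)$ crossings. In total there are $O(k^2\log n)$ inputs, gates, and crossings.

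Apply Theorem 3.3 and take the formula graph. It is planar, has $O(k^2\log n)$ vertices, and has no isolated vertex. It has a vertex cover omitting $\kappa$ vertices exactly if the table instance is a yes-instance. Adding a new common neighbor for the ends of each edge gives an equivalent planar instance of Dominating Set of the same order of size.

*Claim 2.* If $\log n\ge\sqrt k$, the $2^{O(\sqrt k)}n^{O(1)}$-time algorithm of [15] solves the instance in polynomial time. Otherwise, the explicit reduction gives $O(k^2\log n)=O(k^{5/2})$ vertices.

*Claim 3.* Planar PVC becomes planar Weighted $1$-PDS if we subdivide each edge once, give the new vertices weight $1$, and give the old vertices weight $0$. Indeed, a chosen subdivision vertex can be replaced by one of its neighbors. By the explicit reduction, it suffices to reduce planar PVC to planar instances with $k^{O(1)}$ vertices. We do this with an argument similar to those in [22].

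The proof of Theorem 4.1, applied to the subdivided graph, gives $k^{O(1)}$ vertices that contain an optimum. Replace subdivision vertices by neighbors, and add vertices if fewer than $k$ remain. We obtain a set $C\subseteq V(G)$ of size $k^{O(1)}$ that contains an optimum of size $k$ for PVC. A set $S\subseteq C$ covers $d(S)-|E(G[S])|$ edges, where $d(v)=\deg_G(v)$.

Sort $C$ so that $d(v_1)\ge d(v_2)\ge\cdots$. If $d(v_j)-d(v_{j+1})\ge k$, then every optimal $k$-subset of $C$ contains exactly $\min\{j,k\}$ of $v_1,\dots,v_j$. Otherwise a swap would gain at least $k$ and lose at most $k-1$. So if this gap is $k+g$ with $g>0$, we may subtract $g$ from each of $d(v_1),\dots,d(v_j)$ and subtract $g\min\{j,k\}$ from $D$.

Once all gaps are at most $k$, shift all values $d(v)$ by the same integer so that their minimum is $|C|+k+3$. Shift $D$ by $k$ times that integer. Finally, attach leaves to $G[C]$ until each $v\in C$ has degree $d(v)$. As in Lemma 3.2, some optimum is a $k$-subset of $C$. The new instance is therefore equivalent, planar, and has $k^{O(1)}$ vertices. ∎

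## 6 Discussion

We showed that PDS has a polynomial kernel on planar graphs, which settles the remaining half of the question of Amini, Fomin, and Saurabh. On $K_h$-minor-free graphs, the optimal exponent of $k$ is $h-3$ when a factor $\log n$ is allowed. For planar PVC the exponent is $2$ with no such allowance. On planar graphs, both bounds reflect the same structure: there are about $k$ pieces, and each can respond differently to about $k$ budgets.

For planar PDS measured in $k$ alone, a gap remains between $k^{2-\varepsilon}$ and $k^{5/2}$. It comes from the length of the table entries, and we ask whether they can be shortened to $k^{o(1)}$ bits.

Our exact exponents concern radius $1$. For larger radii, a private neighbor can reach the core through an apex vertex without being one, so the proof of Lemma 5.5 does not carry over. The optimal exponent for $r\ge2$ on $K_h$-minor-free graphs remains open, as does the exponent for PVC when $h\ge6$.
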